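\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\HP}{\mathbf{H}P}
\newcommand{\tR}{\tilde{\mathbf{R}}}
\newcommand{\tH}{\tilde{\mathbf{H}}}
\newcommand{\tT}{\tilde{T}}
\newcommand{\pin}{\mathrm{Pin}^-(2)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sign}{sign}

\title{Equivariant maps over tori\\ and quaternionic projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Furuta and Kametani on
$\pin$-equivariant maps between sphere bundles over tori, which refines the
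$10/8$ inequality. We convert such a map into a map of bundles with involution
over the product of the torus and a quaternionic projective space. The theorem
then follows from a division of polynomials and a divisibility property of
$KO$-theory for the group of order two. Three of the original hypotheses turn
out to be unnecessary.
\end{abstract}

\section{Introduction}

Write $C=\{\pm1\}$, denote its sign representation by $\tR$, and put
$\tT^n=(\tR/\Z)^n$. A \emph{symplectic bundle} over a $C$-space is a complex
vector bundle with an anti-linear map $J$ which covers the involution and
satisfies $J^2=-1$ \cite{Dupont}. The Grothendieck group of such bundles is
denoted by $Ksp$. The group $\pin=U(1)\cup jU(1)\subset Sp(1)$ acts on a
symplectic bundle, $U(1)$ by scalars and $j$ by $J$. It acts on any $C$-space
through $\pin/U(1)=C$.

Consider the bundles $V_0=\tT^n\times\tR^x$ and $W_0=\tT^n\times\tR^{x+l}$, and
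two symplectic bundles $V_1$, $W_1$ over $\tT^n$ whose complex ranks satisfy
$\operatorname{rank}V_1-\operatorname{rank}W_1=2k$. Furuta and Kametani
\cite{FK} found an obstruction to the existence of a proper equivariant map
$V_0\oplus V_1\to W_0\oplus W_1$. We begin by recalling the invariants in terms
of which it is expressed.

For $S\subset\{1,\dots,n\}$ let $\pi_S:\tT^n\to\tT^S$ be the projection to the
coordinates in $S$. Let $i_S:\tR^S\to\tT^S$ be the open embedding given in each
coordinate by $\tR\cong\tT^1\setminus\{1/2\}$. There is a unique expansion
(Lemma~\ref{split})
\[
[V_1]-[W_1]=\sum_S\pi_S^*(i_S)_!\,a_S,\qquad a_S\in Ksp(\tR^S).
\]
Let $\overline a_S$ be the image of $a_S$ in $Ksp(\tR^S)\otimes\Z/2$. Take
variables $X_1,\dots,X_n$ subject to $X_i^2=X_i$, put $X_S=\prod_{i\in S}X_i$,
and define integers $N_S$ by
\begin{equation}\label{NS}
\prod_{2\le|R|\le4,\ \overline a_R\ne0}(1-2X_R)=\sum_SN_SX_S .
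\end{equation}
When $N_S\neq0$, let $d_S$ be the exponent of $2$ in $N_S$.

\begin{theorem}\label{main1}
Let $l>0$, and let $\varphi:V_0\oplus V_1\to W_0\oplus W_1$ be a proper
$\pin$-equivariant map covering the identity of $\tT^n$. Then every $S$ with
$N_S\ne0$ satisfies
\[
l\ge 2k+|S|-2d_S+\varepsilon(k+d_S,l),
\]
where
\[
\varepsilon(D,l)=
\begin{cases}
3,& D\equiv0 \bmod 4,\quad l\ge3,\\
1,& D\equiv0 \bmod 4,\quad l<3,\\
c,& D\equiv c \bmod 4,\quad c=1,2,3.
\end{cases}
\]
\end{theorem}

This contains \cite[Theorem 1]{FK}. There it is assumed in addition that $|S|$
is even, that $a_R=0$ for all nonempty $R$ with $|R|\equiv0\bmod8$, and that
$\varphi$ is the standard inclusion on $V_0$. The first line in the definition
of $\varepsilon$ is also claimed there only for $l\ge4$.

The application to $4$-manifolds carries over unchanged. For a closed spin
$4$-manifold $X$, identify $H^1(X;\R)/H^1(X;\Z)$ with $\tT^n$, where
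$n=b_1(X)$. Define $N_S$ and $d_S$ as above, using in place of $[V_1]-[W_1]$ the
index in $Ksp(\tT^n)$ of the family of twisted Dirac operators.

\begin{theorem}\label{main2}
If $X$ is a smooth closed connected spin $4$-manifold whose intersection form is
indefinite, then every $S$ with $N_S\ne0$ satisfies
\[
b_2^+(X)\ge-\frac{\sign(X)}8+|S|-2d_S
+\varepsilon\Bigl(-\frac{\sign(X)}{16}+d_S,\ b_2^+(X)\Bigr).
\]
\end{theorem}

\begin{remark}
For $n=0$ the bound $l\ge2k+1$ is Furuta's \cite{Furuta}. Minami \cite{Minami}
and Schmidt \cite{Schmidt} improved it for $k\equiv2,3\bmod4$, using a theorem
of Stolz \cite{Stolz}. J.~Lin \cite{Lin} reproved the case $n=0$,
$k\equiv0\bmod4$ by means of Adams operations and Schmidt's calculation of
$\pin$-equivariant $KO$-groups. Hopkins, Lin, Shi and Xu \cite{HLSX} later found
the optimal bound for $n=0$ by stable homotopy theory; it is stronger than
Theorem~\ref{main1} for some residues of $k$.

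For general $n$ the only earlier proof known to us is that of \cite{FK}. It
calculates products and Euler classes in the $KO$-theory of a double cover of
$\pin$, and for $k+d_S\equiv0\bmod4$ it needs a separate study of the torsion
in that theory. The proof below uses $KO$-theory only for the group $C$, and it
needs neither torsion classes of $KO$-theory nor Adams operations. All residues
of $k+d_S$ follow from the single inequality (\ref{uniform}).
\end{remark}

\begin{remark}
Several ingredients are borrowed. From \cite{FK} we take the splitting over the
torus, the representation of symplectic classes by quaternionic bundles with
involution, the spin structures of Section~\ref{euler}, and the use of a
$KO$-degree, whose relation with Euler classes goes back to \cite{AT}. Bryan
\cite{Bryan} proved Furuta's bound by evaluating the character of a degree.
Lemma~\ref{divisible} is a form of a classical divisibility result; compare
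\cite{Adams,ABS,Landweber}. Bauer \cite{Bauer} observed that $Sp(1)$ rotates the
quadratic term of the monopole map, and the fibration $B\pin\to\HP^\infty$ is
used in \cite{HLSX}. The step which we have not found in the literature is the
reduction to the group $C$ in Proposition~\ref{reduction}.
\end{remark}

The plan of the paper is the following. Section~\ref{symplectic} puts $V_1$ and
$W_1$ into a normal form and interprets (\ref{NS}) as a sign attached to each
fixed point. Section~\ref{character} introduces a character on $KO_C^*$ and
proves its divisibility, and Section~\ref{euler} evaluates it on Euler classes.
Section~\ref{projective} carries out the reduction to $C$. The two theorems are
proved in Sections~\ref{proof1} and~\ref{proof2}.

\section{Symplectic bundles over tori}\label{symplectic}

From now on $T=\tT^n$, and all $K$-groups have compact supports. Quaternionic
vector spaces are left $\HH$-modules. A \emph{quaternionic $C$-bundle} is a
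quaternionic vector bundle $W$ with an $\HH$-linear involution $\iota$ covering
that of the base. The Grothendieck group of such bundles is $KSp_C$. Setting
$J=j\iota$ turns $W$ into a symplectic bundle $\sigma W$. We write $\HH$ and
$\tH$ for the quaternions with $\iota=1$ and $\iota=-1$ respectively.
Multiplication by $i$ gives $\sigma\HH\cong\sigma\tH$.

Let $F=\{0,1/2\}^n$ be the fixed set of $T$. We regard $X_i$ as the function on
$F$ which is $1$ where the $i$-th coordinate is $0$, and is $0$ elsewhere. Every
function $f:F\to\Q$ then has a unique expansion $f=\sum_Sf_SX_S$.

\begin{lemma}\label{split}
Let $h$ be $KO_C^q$, $KSp_C$ or $Ksp$, and let $Y$ be a locally compact
$C$-space. Then
\[
\sum_S\pi_S^*(i_S)_!:\bigoplus_Sh(\tR^S\times Y)\longrightarrow h(T\times Y)
\]
is an isomorphism. For $p\in F$, the restriction of $\pi_S^*(i_S)_!\,y$ to
$\{p\}\times Y$ is $X_S(p)\,y|_{\{0\}\times Y}$.
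\end{lemma}

\begin{proof}
The point $1/2$ is an equivariant retract of $\tT^1$ with complement $\tR$, so
$h(\tT^1\times Y)=h(Y)\oplus h(\tR\times Y)$. Apply this to each coordinate.
The last assertion holds because $0$ is the only fixed point in the image of
$i_S$.
\end{proof}

We quote the following consequence of the periodicity theorems of Atiyah
\cite{AtiyahR,AtiyahB} and Dupont \cite{Dupont}. For $m=0,1,\dots,7$ the group
$Ksp(\tR^m)$ is
\[
\Z,\quad0,\quad\Z/2,\quad\Z/2,\quad\Z,\quad0,\quad0,\quad0,
\]
and multiplication by the Bott class $\beta\in KO_C(\tR^8)$ is an isomorphism
$Ksp(\tR^m)\to Ksp(\tR^{m+8})$ for all $m\ge0$. The restriction of $\beta$ to
the origin is the difference of the half-spin representations, which is
$\pm8(1-[\tR])$.

For $y\in KSp_C(\tR^m)$ let $\nu(y)\in\Z$ be the multiplicity of $\tH$ in the
restriction of $y$ to the origin.

\begin{lemma}\label{lift}
Every $a\in Ksp(\tR^m)$ equals $\sigma y$ for some $y\in KSp_C(\tR^m)$ such that
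$\nu(y)$ is odd exactly when $2\le m\le4$ and $\overline a\ne0$.
\end{lemma}

\begin{proof}
For $m=0$ take a multiple of $[\HH]$, and for $m=1,5,6,7$ take $y=0$.

For $m=4$ identify $\tR^4$ with $\tH$. Let $\theta\in KSp_C(\tR^4)$ be defined by
the bundle map $\HH\to\tH$ which is $v\mapsto v\xi$ over $\xi\in\tR^4$. Its
underlying complex class generates $K(\R^4)$. Hence $\sigma\theta$ generates
$Ksp(\tR^4)\cong\Z$, and $\nu(\theta)=-1$.

The complement of $\tR^m$ in $\tR^{m+1}$ consists of two copies of $\R^{m+1}$
which are interchanged by $C$. So there is an exact sequence
\[
Ksp(\tR^{m+1})\longrightarrow Ksp(\tR^m)\longrightarrow K^1(\R^{m+1}).
\]
The last group is torsion-free, so the first map is onto for $m=3$ and $m=2$.
Thus for $2\le m\le4$ we can take a multiple of the restriction of $\theta$.

For $m\ge8$, induction gives $a=\sigma(\beta y')$ with $y'\in KSp_C(\tR^{m-8})$,
and $\nu(\beta y')$ is divisible by $8$.
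\end{proof}

For a quaternionic $C$-bundle $W$ over $T$, let $b:F\to\Z$ be the function whose
value at $p$ is the multiplicity of $\tH$ in the fiber $W_p$.

\begin{proposition}\label{normal}
After adding the same symplectic bundle to $V_1$ and $W_1$, we have
$V_1\cong T\times\sigma\HH^N$ and $W_1\cong\sigma W$. Here $N\ge1$, and $W$ is a
quaternionic $C$-bundle of rank $r=N-k$ with
\begin{equation}\label{signs}
(-1)^b=\pm\sum_SN_SX_S ,
\end{equation}
the sign being constant on $F$.
\end{proposition}

\begin{proof}
Lift each $a_S$ to $y_S$ by Lemma~\ref{lift}, and write
\[
\sum_S\pi_S^*(i_S)_!\,y_S=[\HH^{g}\oplus\tH^{g'}]-[W]\in KSp_C(T).
\]
By Lemma~\ref{split} we have $b=g'-\sum_S\nu(y_S)X_S$. Since
$(-1)^{X_S}=1-2X_S$, this gives (\ref{signs}). Applying $\sigma$ we get
$[V_1]-[W_1]=[\sigma\HH^{g+g'}]-[\sigma W]$.

Now add to $V_1$ and $W_1$ a complement of $V_1$ in $T\times\sigma\HH^N$, and add
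$\HH^{N-g-g'}$ to $W$. This does not change $b$. The bundles $W_1$ and
$\sigma W$ become stably isomorphic, hence isomorphic if $N$ is large.
\end{proof}

\section{A character on $KO_C^*$}\label{character}

We use the equivariant Thom isomorphism \cite[Section 6]{AtiyahB} in the
following form. A spin $C$-vector bundle $E\to Y$ of rank $4q$ has a Bott class
$\beta(E)\in KO_C^{4q}(E)$, and multiplication by $\beta(E)$ is an isomorphism
$KO_C^*(Y)\to KO_C^{*+4q}(E)$. For compact $Y$, the restriction of $\beta(E)$ to
the zero section is the Euler class $e(E)$, which is multiplicative in direct
sums. We identify $K_C^{4q}$ with $K_C$ by means of the spinor class of $\R^4$.
Then the complexification of $e(E)$ is the difference of the complex half-spinor
bundles of $E$.

Let $y\in KO_C^{4q}(Y)$. Complexify $y$ and restrict it to the fixed set $Y^C$.
The result has components $y_+,y_-\in K(Y^C)$ on which the involution acts by
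$+1$ and $-1$. We define
\[
\chi(y)=4^{-q}(y_+-y_-)\in K(Y^C)\otimes\Q .
\]
The map $\chi$ is natural, additive and multiplicative. The degree $4q$ is here
an integer and not a residue class: the periodicity isomorphism
$KO_C^{4q}\to KO_C^{4q-8}$ multiplies $\chi$ by $16$.

The half-spin representations of $\tR^4$ are $\HH$ and $\tH$, which have complex
dimension $2$. With the corresponding spin structure we therefore have
\begin{equation}\label{unit}
\chi(e(\tR^4))=\tfrac14(2+2)=1 .
\end{equation}

Define $\psi:\Z\to\Z$ by $\psi(m+8)=\psi(m)+4$ and
\[
\begin{array}{c|cccccccc}
m&1&2&3&4&5&6&7&8\\ \hline
\psi(m)&1&2&3&3&4&4&4&4
\end{array}
\]
This function is nondecreasing and satisfies $\psi(m+4)\ge\psi(m)+1$. For
$1\le m\le8$, the number $2^{\psi(m)-1}$ is the least power of $2$ which is at
least $m$.

\begin{lemma}\label{divisible}
Let $m\ge0$ and $y\in KO_C^{4q}(T\times\tR^m)$, so that $\chi(y)$ is a function
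on $F$. Then for every $S$
\[
\chi(y)_S\in2^{\psi(|S|+m-4q)}\,\Z .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{split}, $\chi(y)_S$ is the character of a class in
$KO_C^{4q}(\tR^{|S|+m})$. So we may assume that $T$ is a point. The assertion for
$(m,q)$ is equivalent to that for $(m+4,q+1)$, by the Thom isomorphism and
(\ref{unit}). It is also equivalent to that for $(m,q-2)$, by periodicity. Hence
we may assume $q=0$ and $1\le m\le8$.

The restriction of $y$ to the origin is a virtual representation $g+g'[\tR]$. It
vanishes in $KO_C(S(\tR^m))=KO(\R P^{m-1})$, because $y$ has compact support.
Comparing ranks gives $g=-g'$. Comparing Stiefel--Whitney classes gives
$(1+w)^{g}=1$ in $(\Z/2)[w]/(w^m)$. If $g$ is an odd multiple of $2^t$, then
$(1+w)^g=1+w^{2^t}+\cdots$, so $2^t\ge m$. Thus $\chi(y)=2g$ is divisible by
$2^{\psi(m)}$.
\end{proof}

\section{Euler classes over $\HP^M$}\label{euler}

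Let $L$ and $W$ be quaternionic $C$-bundles of ranks $1$ and $r$, and let
$\Hom(L,W)$ be the real bundle of $\HH$-linear maps. Its structure group
$Sp(1)\times Sp(r)$ is simply connected, so the homomorphism to $SO(4r)$ lifts
uniquely to $\mathrm{Spin}(4r)$. This makes $\Hom(L,W)$ a spin $C$-bundle,
compatibly with direct sums in $W$. For $r=1$ the structure group is
$\mathrm{Spin}(4)$ itself, and the half-spinor bundles are $L$ and $W$. We choose
the orientation so that the Euler class complexifies to $[L]-[W]$ in this case.

Now let $L$ be the tautological bundle over $\HP^M$, with trivial involution, and
let $\tilde L$ be the same bundle with $\iota=-1$. Put
\[
u=e(\Hom(L,\HH))\in KO_C^4(\HP^M),\qquad z=\chi(u)=\tfrac14([L]-2),
\]
so that $K(\HP^M)\otimes\Q=\Q[z]/(z^{M+1})$. Then
\begin{equation}\label{values}
\begin{aligned}
\chi\bigl(e(\Hom(L,\tH))\bigr)&=\tfrac14([L]+2)=1+z,\\
\chi\bigl(e(\Hom(L,\tilde L))\bigr)&=\tfrac14([L]+[L])=1+2z .
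\end{aligned}
\end{equation}

\begin{lemma}\label{basis}
For a locally compact $C$-space $Y$, every class in $KO_C^{4q}(Y\times\HP^M)$ is
uniquely of the form $\sum_{i=0}^My_iu^i$ with $y_i\in KO_C^{4(q-i)}(Y)$.
\end{lemma}

\begin{proof}
Over $\HP^i$, the projection to the first $i$ coordinates is a section of
$\Hom(L,\HH^i)$ with a single, transverse zero. So the restriction of $u^i$ to
$\HP^i$ comes from the Bott class of the top cell. The lemma follows by induction
over the cells.
\end{proof}

\begin{lemma}\label{polynomial}
Let $W$ be a quaternionic $C$-bundle of rank $r$ over $T$. Define functions $P_i$
on $F$ by
\[
P(z)=z^{r-b}(1+z)^b=\sum_{i=0}^rP_iz^i .
\]
Over $T\times\HP^M$ we have $\chi\bigl(e(\Hom(L,W))\bigr)=P(z)\bmod z^{M+1}$.
Moreover $(P_i)_S\in2^{\psi(|S|-4r+4i)}\,\Z$.
\end{lemma}

\begin{proof}
The first assertion follows from $W_p\cong\HH^{r-b(p)}\oplus\tH^{b(p)}$ and
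(\ref{values}). For the second, take $M=r$ and expand the Euler class as
$\sum_ic_iu^i$ with $c_i\in KO_C^{4(r-i)}(T)$. Then $P_i=\chi(c_i)$, and
Lemma~\ref{divisible} applies.
\end{proof}

\section{Reduction to the group of order two}\label{projective}

\begin{proposition}\label{reduction}
Let $W$ be a quaternionic $C$-bundle over $T$ and let $x,N\ge1$. Suppose that
\[
\varphi:T\times(\tR^x\oplus\sigma\HH^N)\longrightarrow\tR^{x+l}\oplus\sigma W
\]
is a proper $\pin$-equivariant map covering the identity of $T$. Then there is a
proper $C$-equivariant map
\[
\Psi:\tR^{x-1}\oplus\Hom(L,\tilde L)\longrightarrow\tR^{x+l}\oplus\Hom(L,W)
\]
covering the identity of $T\times\HP^{N-1}$, which preserves the zero section
over $F\times\HP^{N-1}$.
\end{proposition}

\begin{proof}
The group $G=Sp(1)\times C$ acts on $T$ and $\tR$ through $C$, on $\HH^N$ through
$Sp(1)$, and on $W$ through both factors. Let it act on the space $\Lambda$ of
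imaginary quaternions by $(q,c)\lambda=c\,q\lambda\bar q$. This action is
transitive on the unit sphere. The stabilizer of $i$ is generated by
$U(1)\times\{1\}$ and $(j,-1)$. It is a copy of $\pin$, and it acts on the source
and target of $\varphi$ in the given way. Hence for $\gamma\in G$ the map
\[
\varphi_\gamma=\gamma\circ\varphi\circ\gamma^{-1}
\]
depends only on the unit vector $\gamma i\in\Lambda$.

Taking $U(1)$-fixed points shows that $\varphi$ maps $T\times\tR^x$ into
$T\times\tR^{x+l}$. On these subspaces $G$ acts through $C=\pin/U(1)$. Therefore
the restriction of $\varphi_\gamma$ to $T\times\tR^x$ is independent of $\gamma$.

For $t\in T$, $v\in S(\HH^N)$, $\xi\in\tR^x$ and $\lambda\in\Lambda$, choose
$\gamma$ with $\lambda=|\lambda|\,\gamma i$ and put
\[
\Phi(t,v,\xi,\lambda)=\varphi_\gamma(t,\xi,|\lambda|v)\in\tR^{x+l}\oplus W_t .
\]
By the two observations above, this does not depend on the choice of $\gamma$,
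even for $\lambda=0$. It is continuous because $(\rho,\gamma)\mapsto\rho\,\gamma i$
is a proper surjection $[0,\infty)\times G\to\Lambda$. It is $G$-equivariant
because $\varphi_{\delta\gamma}\circ\delta=\delta\circ\varphi_\gamma$. It is
proper because $\varphi$ is proper, $G$ is compact, and $|\lambda|v$ has norm
$|\lambda|$. For $p\in F$ the vector $\varphi(p,0,0)$ is fixed by $\pin$, so it is
zero. Thus $\Phi(p,v,0,0)=0$.

We view $\Phi$ as a map $\tR^x\oplus\Lambda\to\tR^{x+l}\oplus W$ of bundles over
$T\times S(\HH^N)$, and divide by the free action of $Sp(1)$. The bundle $W$
descends to $\Hom(L,W)$, a pair $(v,w)$ corresponding to the linear map
$v\mapsto w$. Write $\tR^x\oplus\Lambda=\tR^{x-1}\oplus(\tR\oplus\Lambda)$. The
last summand is the space of all quaternions with the action
$(q,c)\mu=c\,q\mu\bar q$. It descends to $\Hom(L,\tilde L)$, a pair $(v,\mu)$
corresponding to $v\mapsto\mu v$. The quotient of $\Phi$ is the required map.
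\end{proof}

\section{Proof of Theorem~\ref{main1}}\label{proof1}

Adding an identity map to $\varphi$, we may assume that $V_1$ and $W_1$ are as in
Proposition~\ref{normal}, that $x\ge1$, and that $x+l=4s$ for an integer $s$.
Let $\Psi$ be the map of Proposition~\ref{reduction}. By the Thom isomorphism
there is a class
\[
\alpha\in KO_C^{4(s+r-1)}(T\times\tR^{x-1}\times\HP^{N-1})
\]
such that
\begin{equation}\label{degree}
\Psi^*\beta\bigl(\tR^{4s}\oplus\Hom(L,W)\bigr)
=\alpha\,\beta\bigl(\Hom(L,\tilde L)\bigr).
\end{equation}
Expand $\alpha=\sum_{i<N}\alpha_iu^i$ by Lemma~\ref{basis}, and put
$A_i=\chi(\alpha_i)$ and $A(z)=\sum_{i<N}A_iz^i$.

Restrict (\ref{degree}) to the zero section over $F\times\HP^{N-1}$ and apply
$\chi$. By (\ref{unit}), (\ref{values}) and Lemma~\ref{polynomial} we obtain
\[
(1+2z)A(z)\equiv P(z)\mod z^N .
\]
The left side has degree at most $N$, and its coefficient of $z^N$ is
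$2A_{N-1}$. So we have an identity of polynomials
\[
(1+2z)A(z)=P(z)-\sum_{i\ge N}P_iz^i+2A_{N-1}z^N .
\]
Substitute $z=-1/2$ and multiply by $(-2)^N$. Since $P(-1/2)=(-2)^{-r}(-1)^b$
and $N-r=k$, the result is the following identity of functions on $F$:
\begin{equation}\label{key}
(-2)^k(-1)^b=-2A_{N-1}+\sum_{i\ge N}(-2)^{N-i}P_i .
\end{equation}

We compare the coefficients of $X_S$ in (\ref{key}). Put $m=|S|+4k-l-1$.
\begin{itemize}
\item On the left the coefficient is $\pm2^kN_S$, by (\ref{signs}).
\item The class $\alpha_{N-1}$ lies in $KO_C^{4(s-k)}(T\times\tR^{x-1})$, and
$|S|+x-1-4(s-k)=m$. By Lemma~\ref{divisible}, the coefficient in $2A_{N-1}$ lies
in $2^{\psi(m)+1}\Z$.
\item For $i\ge N$ we have $|S|-4r+4i=m+l+1+4(i-N)$, and the value of $\psi$ at
this number is at least $\psi(m+l+1)+i-N$. By Lemma~\ref{polynomial}, the
coefficient in $(-2)^{N-i}P_i$ lies in $2^{\psi(m+l+1)}\Z$.
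\end{itemize}
If $N_S\ne0$, we conclude that
\begin{equation}\label{uniform}
k+d_S\ge\min\{\psi(m)+1,\ \psi(m+l+1)\}.
\end{equation}

It remains to read off the theorem. Put $D=k+d_S$ and suppose that the inequality
of Theorem~\ref{main1} fails. This means that $m\ge2D-\varepsilon(D,l)$. As
$l\ge1$, we get the following lower bounds, in which $a$ is an integer.
\[
\begin{array}{l|c|c|c|c}
D& m& \psi(m)& m+l+1& \psi(m+l+1)\\ \hline
4a,\ \ l\ge3& 8a-3& 4a& 8a+1& 4a+1\\
4a,\ \ l<3& 8a-1& 4a& 8a+1& 4a+1\\
4a+1& 8a+1& 4a+1& 8a+3& 4a+3\\
4a+2& 8a+2& 4a+2& 8a+4& 4a+3\\
4a+3& 8a+3& 4a+3& 8a+5& 4a+4
\end{array}
\]
In every row both $\psi(m)+1$ and $\psi(m+l+1)$ exceed $D$. This contradicts
(\ref{uniform}), and Theorem~\ref{main1} is proved. \qed

\begin{remark}
If $n=0$ and $W=0$, then $A(z)$ is the truncated geometric series of
$1/(1+2z)$. The argument then says just that its top coefficient $(-2)^{k-1}$ is
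divisible by $2^{\psi(4k-l-1)}$. For $k=1,2,3,4$ this gives $l\ge3,6,9,11$.
\end{remark}

\section{Proof of Theorem~\ref{main2}}\label{proof2}

The gauge-theoretic input is the same as in \cite[Section 10]{FK}, and we quote
it. Finite-dimensional approximation of the monopole map of $X$ \cite{Furuta,BF}
produces a proper $\pin$-equivariant map $V_0\oplus V_1\to W_0\oplus W_1$
covering the identity of $H^1(X;\R)/H^1(X;\Z)$. For this map $l=b_2^+(X)$, and
$[V_1]-[W_1]$ is the index of the Dirac family, so that $2k=-\sign(X)/8$. The
intersection form is indefinite, so $l>0$ and Theorem~\ref{main1} applies. \qed

\begin{thebibliography}{99}

\bibitem{Adams} J.~F.~Adams, \emph{Vector fields on spheres},
Ann. of Math. \textbf{75} (1962), 603--632.

\bibitem{AtiyahR} M.~F.~Atiyah, \emph{$K$-theory and reality},
Quart. J. Math. Oxford (2) \textbf{17} (1966), 367--386.

\bibitem{AtiyahB} M.~F.~Atiyah, \emph{Bott periodicity and the index of elliptic
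operators}, Quart. J. Math. Oxford (2) \textbf{19} (1968), 113--140.

\bibitem{ABS} M.~F.~Atiyah, R.~Bott and A.~Shapiro, \emph{Clifford modules},
Topology \textbf{3}, suppl.~1 (1964), 3--38.

\bibitem{AT} M.~F.~Atiyah and D.~O.~Tall, \emph{Group representations,
$\lambda$-rings and the $J$-homomorphism}, Topology \textbf{8} (1969), 253--297.

\bibitem{Bauer} S.~Bauer, \emph{Refined Seiberg--Witten invariants}, in Different
faces of geometry, Kluwer/Plenum, New York (2004), 1--46.

\bibitem{BF} S.~Bauer and M.~Furuta, \emph{A stable cohomotopy refinement of
Seiberg--Witten invariants: I}, Invent. Math. \textbf{155} (2004), 1--19.

\bibitem{Bryan} J.~Bryan, \emph{Seiberg--Witten theory and $\Z/2^p$ actions on
spin $4$-manifolds}, Math. Res. Lett. \textbf{5} (1998), 165--183.

\bibitem{Dupont} J.~L.~Dupont, \emph{Symplectic bundles and $KR$-theory},
Math. Scand. \textbf{24} (1969), 27--30.

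\bibitem{Furuta} M.~Furuta, \emph{Monopole equation and the $11/8$-conjecture},
Math. Res. Lett. \textbf{8} (2001), 279--291.

\bibitem{FK} M.~Furuta and Y.~Kametani, \emph{Equivariant maps between sphere
bundles over tori and $KO^*$-degree}, arXiv:math/0502511.

\bibitem{HLSX} M.~J.~Hopkins, J.~Lin, X.~D.~Shi and Z.~Xu, \emph{Intersection
forms of spin $4$-manifolds and the $\mathrm{Pin}(2)$-equivariant Mahowald
invariant}, Comm. Amer. Math. Soc. \textbf{2} (2022), 22--132.

\bibitem{Landweber} P.~S.~Landweber, \emph{On equivariant maps between spheres
with involutions}, Ann. of Math. \textbf{89} (1969), 125--137.

\bibitem{Lin} J.~Lin, \emph{$\mathrm{Pin}(2)$-equivariant $KO$-theory and
intersection forms of spin $4$-manifolds}, Algebr. Geom. Topol. \textbf{15}
(2015), 863--902.

\bibitem{Minami} N.~Minami, \emph{The $G$-join theorem -- an unbased
$G$-Freudenthal theorem}, preprint.

\bibitem{Schmidt} B.~Schmidt, \emph{Spin $4$-manifolds and
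$\mathrm{Pin}(2)$-equivariant homotopy theory}, Ph.D. thesis, Universit\"at
Bielefeld (2003).

\bibitem{Stolz} S.~Stolz, \emph{The level of real projective spaces},
Comment. Math. Helv. \textbf{64} (1989), 661--674.

\end{thebibliography}
\end{document}
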